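# Orbits of automorphism groups of normal Gizatullin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complement of the big orbit of a normal Gizatullin surface, with no condition on the singularities or on the extended divisor. Every such surface belongs to an explicit family whose general member has the same boundary weights and the same singularities. For the general member we give the complement by a closed combinatorial rule. For every member we describe the orbits by finitely many polynomial conditions. The rule can fail for special members: a homogeneous surface can degenerate, with constant extended divisor, to a smooth surface with arbitrarily many fixed points.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The action of the automorphism group. 4. Remarks on special members.

## 1. Introduction

We work over $\mathbb C$. A *Gizatullin surface* is a normal affine surface $V$ with trivial Makar-Limanov invariant. By [Gi] and [Du], it can be completed by a zigzag, and $\operatorname{Aut}(V)$ has an orbit $O$ with finite complement, the *big orbit*. Gizatullin conjectured that $O=V$ when $V$ is smooth.

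Kovalenko disproved this in [Ko1, Theorem 3.11]. He treated smooth surfaces with a standard boundary $C_0\cup\dots\cup C_n$ such that

$(*)$ the components $C_3,\dots,C_{n-1}$ are inner, and $C_2$, $C_n$ carry no feather.

He found finite invariant sets of intersection points of matching feathers, and determined the orbits when only one component carries feathers. In [Ko2] he extended this to smooth surfaces with a completion all of whose feathers are $(-1)$-curves. We consider the general question.

**Problem.** Find $V\setminus O$, and the orbits in it, for an arbitrary Gizatullin surface $V$.

We place $V$ in a family over an affine space, defined by a discrete *type*. Our results (Theorems 3.5 and 4.1) are as follows.

* For the general member of every type, $V\setminus O$ is the union of the intersections $F\cap F^\vee$ of certain feathers and dual feathers. These pairs are selected by an integer recursion along the zigzag. Through this recursion, singular points can force smooth points out of the big orbit (Example 3.9). For a class of types that includes $(*)$, no genericity is needed and the orbits are explicit.
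* For every member, hence for every Gizatullin surface, the orbits are given by finitely many polynomial conditions. Among the smooth members, homogeneity is an open condition.
* The extended divisor of a given standard completion does not determine whether $V$ is homogeneous, even if $V$ is smooth and the positions of all feathers are known.

For arbitrary members our answer is thus a finite procedure and not a closed formula. The last result shows that a formula in terms of the data used in [Ko1] does not exist.

Our coordinates are the correspondence fibrations of Flenner, Kaliman and Zaidenberg, computed for classes of smooth surfaces in [FKZ2], [Ko1] and [Ko2]. Their relations have the shape known from deformations of cyclic quotient singularities ([Ch], [St]); for $n=3$ see also [AKP]. The idea of moving parameters by fibered modifications comes from [FKZ2] and [FKZ3]. Our order estimates extend those in the proof of [Ko1, Theorem 3.11].

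Section 2 sets up the coordinates and the families. Section 3 contains the main theorem, and Section 4 the degeneration.

## 2. Preliminaries

### 2.1. Standard completions

We exclude $V=\mathbb A^2$. Then $V$ has a *standard completion* $(X,D)$, where $D=C_0\cup\dots\cup C_n$ has weights $[[0,0,-d_2,\dots,-d_n]]$ with $n\ge2$ and $d_l\ge2$. The pencil $|C_0|$ induces an $\mathbb A^1$-fibration $V\to\mathbb A^1$. We call the components in $V$ of its degenerate fiber *feathers*. Their closures and $D$ form the *extended divisor*. Moving the two zeros to the other end by inner elementary transformations gives the *reversion*.

**Proposition 2.1** ([Du]; [FKZ1, §5.3]; [BD, Theorem 3.0.2]; [Ko1, Corollary 3.3]). *Every $\mathbb A^1$-fibration $V\to\mathbb A^1$ comes from a standard completion. Any two standard completions are connected by a finite sequence of reversions and of modifications preserving the $\mathbb A^1$-fibration.*

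### 2.2. Chains of coordinates

**Definition 2.2.** A *datum* consists of monic polynomials $P_2,\dots,P_n$ of degrees $d_l\ge2$ and constants $\beta_1,\dots,\beta_{n-1},\alpha_3,\dots,\alpha_{n+1}$ with $\beta_1=\alpha_{n+1}=0$. Starting from indeterminates $x_1,x_2$, define $x_3,\dots,x_{n+1}$ by
$$u_{l-1}v_{l+1}=P_l(x_l),\qquad u_l:=x_l-\beta_l,\quad v_l:=x_l-\alpha_l. \tag{2.1}$$
The *breaks* are $2$, $n$ and the indices $l$ with $\alpha_l\ne\beta_l$. A *block* is an interval $[c,e]$ between consecutive breaks.

Reversing the order of the $x_l$ exchanges the $\alpha$'s and $\beta$'s. We call the resulting statements *mirror* statements and mark mirror objects by $\vee$. Conditions such as $a\ne\alpha_2$ or $u_n\ne0$ are regarded as true.

In a block, put $z_l=u_l$ for $c-1\le l<e$ and $z_l=v_l$ for $l=e,e+1$. Then
$$z_{l-1}z_{l+1}=z_l^{k_l}U_l\qquad(c\le l\le e),$$
where $U_l$ is a polynomial in $z_l$ with nonzero constant term. Starting from the standard basis $\varepsilon_{c-1},\varepsilon_c$ of $\mathbb Z^2$, set
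$$\varepsilon_{l+1}=k_l\varepsilon_l-\varepsilon_{l-1},\qquad \langle i,j\rangle=\det(\varepsilon_i,\varepsilon_j),\qquad \delta=\langle c-1,e+1\rangle .$$
Descending induction on $r$ gives
$$z_r=z_i^{\langle r,i+1\rangle}z_{i+1}^{-\langle r,i\rangle}\prod_{r<l\le i}U_l^{\langle r,l\rangle}\qquad(c-1\le r\le i\le e). \tag{2.2}$$

The datum is *admissible* if in each block $\delta\ge0$ and all other $\langle i,j\rangle$ with $i<j$ are positive. These numbers are the consecutive principal minors of the form $\sum k_l\xi_l^2-2\sum\xi_l\xi_{l+1}$. So admissibility means that these forms are positive semidefinite.

For an admissible datum, a valuation trivial on $\mathbb C$, and $3\le i\le n$, we have:

**(2.3)** *If $\operatorname{val}v_i=0$ and $\operatorname{val}u_{i-1}>0$, then for $r<i$ the ratio $\operatorname{val}u_r/\operatorname{val}u_{i-1}$ is positive and independent of the valuation.*

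Indeed, if $c<i\le e$, descending induction gives $\operatorname{val}z_r=\langle r,i\rangle\operatorname{val}z_{i-1}$. If $c>2$, then $\operatorname{val}v_c=0$, and we continue with $i=c$.

Let $A=\mathbb C[x_1,\dots,x_{n+1}]$ for an admissible datum. A *chain* on a surface $V$ is the tuple $(x_l)$ given by an isomorphism $V\cong\operatorname{Spec}A$.

Put $m_1=(1,0)$, $m_2=(0,1)$ and $m_{l+1}=d_lm_l-m_{l-1}$. Since $d_l\ge2$, the $m_l$ are the irreducible elements of the semigroup $\Lambda$ of lattice points in a strictly convex cone. We order Laurent monomials first by $x_2$-degree and then by $x_1$-degree. This well-orders $\Lambda$.

**Lemma 2.3.**

1. *For $j\ge i+2$ we have $u_iv_j\in\mathbb C[x_{i+1},\dots,x_{j-1}]$. This element lies in the ideal $(u_{i+1},\dots,u_{j-1})$ of that ring if $j\le n$, and in $(v_{i+1},\dots,v_{j-1})$ if $i\ge2$.*
2. *$A[1/x_1]=\mathbb C[x_1^{\pm1},x_2]$. The standard monomials $x_l^px_{l+1}^q$ form a basis of $A$. They have leading coefficient $1$, and their leading exponents run bijectively through $\Lambda$.*
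3. *If $x'$ is another chain and $x_1'$ defines the same fibration as $x_1$, then $x_1'\in\mathbb C^*x_1$ and $x_2'\in\mathbb C^*x_2+\mathbb C[x_1]$. If $(x_1',x_2')=(x_1,x_2)$, then all $x_l'-x_l$ are constant.*

*Proof.* (1) The second assertion follows from the first, by (2.3) for the $u_{j-1}$-adic valuation of $\mathbb C[x_{j-1},x_j]$ and its mirror. We prove the first by induction on $j-i$, starting from (2.1).

If there is a break $c\in[i+2,j-2]$, write
$$(\beta_c-\alpha_c)u_iv_j=(u_iv_c)v_j-u_i(u_cv_j).$$
Here $u_iv_c\in(u_{i+1},\dots,u_{c-1})$ and $u_cv_j\in(v_{c+1},\dots,v_{j-1})$, so induction applies to both terms.

Otherwise $[i+1,j-1]$ lies in a block and $u_iv_j=z_iz_j$. Since $\langle i+1,j\rangle\ge1$ and $\langle i,j-1\rangle\ge1$, we have $\varepsilon_i+\varepsilon_j=p\varepsilon_l+q\varepsilon_{l+1}$ with $p,q\ge0$ and $i<l<j-1$. By (2.2) and its mirror,
$$z_iz_j=z_l^pz_{l+1}^q\prod_{i<r\le l}U_r^{\langle i,r\rangle}\prod_{l<r<j}U_r^{\langle r,j\rangle}.$$

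(2) The first claim follows from (1) with $i=1$. Also by (1),
$$\mathbb C[x_i,\dots,x_j]=\mathbb C[x_i,\dots,x_{j-1}]+\mathbb C[x_{i+1},\dots,x_j]\qquad(j\ge i+2),$$
so the standard monomials span $A$. Expanding (2.1) in series shows inductively that all exponents of $x_l$ lie in $m_l-\Lambda$, and that $m_l$ occurs with coefficient $1$. This proves the rest.

(3) The fiber $x_1=0$ is the only non-integral one, because $x_2$ is algebraic but not constant in $A/(x_1)$. So $x_1'\in\mathbb C^*x_1$. By (2), $x_2'=\lambda x_1^kx_2+f$ with $f\in\mathbb C[x_1^{\pm1}]$. From $(k,1)\in\Lambda$ we get $k\ge0$, and by symmetry $k=0$. Then $f\in A$ is a polynomial.

Finally, $A,x_1,x_2$ determine $\Lambda$, hence $n$ and the $m_l$. As $m_l$ is irreducible, $x_l'-x_l$ has no exponent in $\Lambda\setminus\{0\}$. By (2) it is constant. ∎

For $2\le i,j\le n$, $a\ne\beta_i$ and $b\ne\alpha_j$, define subsets of $V=\operatorname{Spec}A$ by
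$$F_{i,a}=\{u_1=\dots=u_{i-1}=0,\ x_i=a\},\qquad F^\vee_{j,b}=\{x_j=b,\ v_{j+1}=\dots=v_{n+1}=0\}.$$

**Lemma 2.4.**

1. *$F_{i,a}$ is nonempty exactly when $a\ne\alpha_i$ is a root of $P_i$, or when $a=\alpha_i$ and the block ending at $i$ has $\delta>0$. These sets are the components of $\{x_1=0\}$. They are disjoint, and $x_{i+1}:F_{i,a}\to\mathbb A^1$ is an isomorphism.*
2. *Let $o_F$ be the point $v_{i+1}=0$ of $F=F_{i,a}$. Then $V$ is smooth outside the points $o_F$. If $a\ne\alpha_i$ has multiplicity $\mu$, then $o_F$ has type $A_{\mu-1}$. If $a=\alpha_i$ with $i=e$, then $o_F$ is analytically the toric point of the cone spanned by $\varepsilon_{c-1},\varepsilon_{e+1}$, a cyclic quotient of order $\delta$.*
3. *If $i<j$ and $F^\vee_{j,b}\ne\emptyset$, then $F\cap F^\vee_{j,b}=F\cap\{x_j=b\}$. Exactly one $F^\vee_{j,b}$ with $j\le i$ meets $F$, and it does so in $o_F$. In the two cases of (2) it is $F^\vee_{i,a}$ and $F^\vee_{c,\beta_c}$ respectively.*

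*Proof.* By Lemma 2.3(1), where $u_i\ne0$ the coordinates after $x_{i+1}$ are regular functions of $x_1,\dots,x_{i+1}$. In the same way, where $v_j\neq 0$ the coordinates before $x_{j-1}$ can be eliminated.

(1) The curve $\{x_1=0\}$ is the disjoint union of the $F_{i,a}$ with $P_i(a)=0$, and $x_{i+1}$ embeds $F_{i,a}$ in $\mathbb A^1$ as a closed subset. So a nonempty $F_{i,a}$ is a line, with local ring $\mathbb C[x_i,x_{i+1}]_{(x_i-a)}$. Conversely, $F_{i,a}\ne\emptyset$ if the valuation of this ring is positive on $u_1,\dots,u_{i-1}$. For a root $a\ne\alpha_i$ this holds by (2.3). For $a=\alpha_e$ we find $\operatorname{val}z_r=\langle r,e+1\rangle$, so by (2.3) it holds exactly when $\delta>0$.

(2) At a point of $F\setminus\{o_F\}$ the local ring is a localization of $\mathbb C[x_i,x_{i+1}]$. At $o_F$ it is a localization of $\mathbb C[x_{i-1},x_i,x_{i+1}]$ in the first case, and of $\mathbb C[z_{c-1},\dots,z_{e+1}]$ in the second. In the second case $z_l$ is a unit times the Laurent monomial in $z_{c-1},z_c$ with exponent $\varepsilon_l$. So the completed toric local ring, a two-dimensional domain, surjects onto $\widehat{\mathcal O}_{V,o_F}$. By dimension this map is an isomorphism.

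(3) Let $p\in F$ satisfy $x_j(p)=b$, and suppose that $k>j$ is minimal with $v_k(p)\ne0$. Take $q\in F^\vee_{j,b}$ with $x_{j-1}(q)=x_{j-1}(p)$. Then $p$ and $q$ agree in $x_1,\dots,x_{k-1}$. Hence $(u_iv_k)(p)=(u_iv_k)(q)=0$, a contradiction. For the rest, Lemma 2.3(1) gives $v_l(o_F)=0$ for all $l>i$. ∎

Thus $V$ is normal. For large $k$, the derivation $x_1^k\partial/\partial x_2$ and its mirror are locally nilpotent on $A$. So $V$ is a Gizatullin surface.

**Proposition 2.5.** *A standard completion of a Gizatullin surface yields a chain with $\deg P_l=-C_l^2$. Here $x_1$ and $x_{n+1}$ are the fibrations of the completion and of its reversion, and $F_{i,a}$ is attached to $C_i$ at $x_i=a$. Every chain arises in this way.*

*Proof.* For $2\le l\le n+1$, moving the zeros gives a completion $W_l$ with boundary $\check C_2,\dots,\check C_l,C_{l-1},\dots,C_n$, in which $\check C_l$ and $C_{l-1}$ are $0$-curves. Here $\check C_2=C_0$. Let $x_1$ be given by $|C_0|$, and let $x_l$ be given by $|C_{l-1}|$ on $W_l$, with its pole along $C_{l-1}$. The passage to $W_{l+1}$ replaces this fiber by $\check C_{l+1}$.

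The curves $C_l$ and $\check C_l$ are sections of $x_l$. Let $\beta_l$ be the value of $x_l$ on $\bigcup_{j>l}C_j$, and $\alpha_l$ its value on $\bigcup_{j<l}\check C_j$. On a general fiber of $x_l$, the functions $u_{l-1}$ and $v_{l+1}$ have opposite divisors. So their product is a function of $x_l$. It is a polynomial, since $x_l:V\to\mathbb A^1$ is onto. Near $C_l\subset X$ the polar divisor of $x_{l+1}$ is $C_l+d_lC_{l-1}$, so the degree is $d_l$. After normalization we obtain (2.1).

Consider a block $[c,e]$ and $c\le j\le e$. The $z_r$ with $r<j$ vanish along $C_j$, and by (2.1) their orders are $\langle r,j\rangle$. With the mirror statement, this gives all the strict inequalities required for admissibility. The component of $\{x_e=\alpha_e\}$ that meets $C_e$ is not in the boundary. Along it $z_e$ has order $1$ and $z_{e+1}$ has order $0$. So the regular function $z_{c-1}$ has order $\delta$, and $\delta\ge0$.

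The function $x_l$ takes the value $\infty$ at every point of $C_{l-1}\setminus C_{l-2}$. Hence $V\to\operatorname{Spec}A$ is proper. It is finite and birational onto a normal surface, so it is an isomorphism. On the closure of a feather attached to $C_i$, the functions $x_1,\dots,x_i$ have no pole and are therefore constant. This identifies the feathers.

Given a chain, choose a completion inducing $x_1$, and reglue its fiber over $\infty$ with $x_2$ as fiber coordinate. By Lemma 2.3(3), the resulting standard completion yields the given chain. ∎

### 2.3. Types and families

**Definition 2.6.** An admissible block is *flat* if $\delta=0$ and $\langle c,e\rangle=1$. It is *singular* if $\delta>\langle c-1,e\rangle$ and $\delta>\langle c,e+1\rangle$. A *type* consists of

* a subdivision of $[2,n]$ into flat and singular blocks, with their exponents $k_l$;
* for each $l$, the root multiplicities of a monic polynomial $Q_l$, possibly $Q_l=1$.

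Inside a block we take $\alpha_l=\beta_l=0$ and $P_l=x_l^{k_l}Q_l$. At a break we take $P_l=v_l^{k'}u_l^{k''}Q_l$. Here $k'$ and $k''$ come from the blocks ending and beginning at $l$, and a missing block contributes no factor. We require $\deg P_l\ge2$.

The *parameters of index $l$* are the roots of $Q_l$ and, at a break, whichever of $\alpha_l,\beta_l$ are defined. They are the coordinates of an affine space $B$. Put $R=\mathbb C[B]$ and $K=\operatorname{Frac}R$. Let $B^\circ\subset B$ be the open set where, for each $l$, the parameters of index $l$ are distinct, and nonzero if $l$ is not a break.

**Proposition 2.7.**

1. *Every $s\in B$ gives an admissible datum, hence a surface $V_s$. The standard monomials form an $R$-basis of $\mathcal A=R[x_1,\dots,x_{n+1}]$, and $\mathcal A=(\mathcal A\otimes K)\cap R[x_1^{\pm1},x_2]$. The fibers of $\mathcal V=\operatorname{Spec}\mathcal A\to B$ are the $V_s$.*
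2. *Every Gizatullin surface $V$ is some $V_s$, for a type whose members over $B^\circ$ have the same singularities as $V$.*

*Proof.* (1) When parameters collide, the quadratic forms of merging blocks are added, and nonnegative diagonal terms may be added too. This preserves semidefiniteness.

Lemmas 2.3 and 2.4 hold over $K$. By induction $x_l\in R[x_1^{\pm1},x_2]$, since in (2.1) we divide by a polynomial in $x_2$ whose leading coefficient is a power of $x_1$. The other claims follow by subtracting leading terms. In particular, Lemma 2.3(1) holds over $R$.

(2) Choose a chain on $V$, and suppose that a block is neither flat nor singular. We have
$$\langle c-1,e\rangle\langle c,e+1\rangle=1+\delta\langle c,e\rangle.$$
So, up to mirroring, either $\delta=0$ and $\langle c,e\rangle\ge2$, or $0<\delta<\langle c,e+1\rangle$. The vector $\varepsilon_c-\varepsilon_{c-1}$ then lies strictly between $\varepsilon_c$ and $\varepsilon_e$ in the first case, and between $\varepsilon_c$ and $\varepsilon_{e+1}$ in the second. It is a nonnegative integral combination of two consecutive $\varepsilon$'s, and its second coordinate is $1$. So it equals some $\varepsilon_l$ with $c<l\le e$. With $k'=\langle c-1,l-1\rangle$ we get
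$$\varepsilon_{l-1}-\varepsilon_{c-1}=k'\varepsilon_l,\qquad \varepsilon_{c-1}+\varepsilon_{l+1}=(k_l-k')\varepsilon_l .$$

Move $\alpha_l$ to a general value, together with $k'$ of the roots of $P_l$ located there. Then $[c,l]$ becomes a flat block. If $l<e$, then $[l,e]$ is a shorter block with vectors $\varepsilon_{c-1},\varepsilon_l,\dots,\varepsilon_{e+1}$. If $l=e$, a root of multiplicity $\delta$ is left behind, and the old cone was that of $A_{\delta-1}$. By Lemma 2.4 the singularities do not change. After finitely many steps we reach a type. Up to translations of the $x_l$, the original datum is a point of its space $B$. ∎

For a type, *feathers* $F_{i,a}$ and *dual feathers* $F^\vee_{j,b}$ will mean those over $B^\circ$. Thus $a$ is a root of $Q_i$, or $a=\alpha_i$ at the end of a singular block. Over the open set $\{a\ne\beta_i\}\subset B$, the curves $F_{i,a}$ form a trivial family with coordinate $x_{i+1}$.

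## 3. The action of the automorphism group

### 3.1. Fibered modifications as flows

Fix a type.

**Definition 3.1.** Put $\nu_2=1$. Given $\nu_c$ for a block $[c,e]$, put
$$N_l=\nu_c\langle c-1,l\rangle-\langle c,l\rangle\quad(c\le l\le e+1),\qquad \nu_l=\max(N_l,1)\quad(c<l\le e).$$
The block is *left-active* if it is flat and $\nu_c=1$. A feather $F_{i,a}$ is *still* if it contains a singular point or $\nu_i\ge2$. The mirror definitions give $\nu^\vee_l$, *right-active* blocks and still dual feathers.

The ratios $\langle c,l\rangle/\langle c-1,l\rangle$ increase strictly with $l$. So in a singular block all $N_l\ge1$, and $N_e\ge\nu_c$. In a flat block $N_l\ge1$ for $l<e$, while $N_e=\nu_c-1$ and $N_{e+1}=-1$.

Put $t_2=x_1$ and $E_2=\mathbb C[x_1]$. For a block $[c,e]$, put
$$t_e=u_{e-1}/v_e^{k_e},\qquad E_e=R_e[t_e,v_e],$$
where $R_e\subset R$ is generated by the parameters of index less than $e$.

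**Proposition 3.2.** *For $f\in x_1\mathbb C[x_1]$ there is a locally nilpotent derivation $L=L_f$ of $\mathcal A$, linear in $f$, with $Lx_1=0$, $Lx_2=f$ and the following properties.*

*(a) $L\alpha_e\in R_e$ if $[c,e]$ is left-active, and $L$ kills all other parameters.*

*(b) At each break, $Lx_c$ and $Lt_c/t_c$ lie in $t_c^{\nu_c}E_c$. Let $\rho_c(x_c)$ be the coefficient of $t_c^{\nu_c}$ in $Lx_c$, and put*
$$\pi_i=\langle c-1,i\rangle\,\rho_c(\beta_c)\prod_{c\le l<i}Q_l(\beta_l)^{N_l}\qquad(c<i\le e).$$
*Then $L\alpha_e=-\pi_e$ if $[c,e]$ is left-active, and $\rho_e=\pi_ev_e^{N_{e+1}+1}$ otherwise.*

*(c) On a feather $F=F_{i,a}$ we have $Lx_i=0$, and $Lv_{i+1}$ is a constant $\lambda_F\in R$. If $F$ is still, then $\lambda_F=0$. Otherwise*
$$\lambda_F=\begin{cases}(a-\beta_i)^{k_i}Q_i'(a)\rho_i(a)&\text{if $i$ is a break},\\ a^{N_{i+1}+1}Q_i'(a)\,\pi_i&\text{if not.}\end{cases}$$
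*Here $k_i$ refers to the block beginning at $i$, and the factor is omitted for $i=n$.*

*(d) If $x_1^k\mid f$, then (a) and (b) also hold with the recursion started at $\nu_2=k$.*

*Proof.* We define $L$ on $K(x_1,x_2)$ block by block. It kills the $\beta$'s and the roots, and we set $L\alpha_e=-(Lv_e)|_{t_e=0}$. This is not circular, because $t_e$ and $v_e$ involve only parameters of index less than $e$.

Assume the first claim of (b) at $c$. Replace $z_{c-1}$ by $t_c$ and $z_{e+1}$ by $1/t_e$. The relations of the block then hold with $U_l=Q_l$ for $l<e$ and $U_e=1$. By (2.2),
$$z_r=t_e^{\langle r,e\rangle}v_e^{\langle r,e+1\rangle}\prod_{r<l<e}Q_l^{\langle r,l\rangle},\qquad \omega:=\frac{t_c^{\nu_c}}{z_c}=t_e^{N_e}v_e^{N_{e+1}}\prod_{c\le l<e}Q_l^{N_l}. \tag{3.1}$$
In particular $t_c\in t_eE_e$, and $z_l\in t_ev_eE_e$ for $c\le l<e$.

The logarithmic derivatives $\theta_l=Lz_l/z_l$ satisfy
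$$\theta_{l+1}=(k_l+z_lU_l'/U_l)\,\theta_l-\theta_{l-1}.$$
By induction, for $c<l\le e$,
$$\theta_l/\omega\in(Q_c\cdots Q_{l-1})^{-1}R_e[t_c,z_c,\dots,z_{l-1}]. \tag{3.2}$$
Its value at $t_c=z_c=\dots=z_{l-1}=0$ is $\langle c-1,l\rangle\rho_c(\beta_c)$. The factors $Q_l^{N_l}$ of $\omega$ cancel the denominators. So $\theta_e$ and $\theta_{e+1}=-Lt_e/t_e$ lie in $t_e^{N_e}v_e^{N_{e+1}}E_e$, and
$$Lv_e\equiv\pi_e\,t_e^{N_e}v_e^{N_{e+1}+1}\pmod{t_e^{N_e+1}E_e}.$$
This proves (a) and (b), except for the claim on $Lt_e/t_e$ in a flat block. There (3.1) gives
$$Lt_e/t_e=\theta_{c-1}-\sum_{c\le l<e}\langle c-1,l\rangle\, z_lQ_l'\,\theta_l/Q_l\ \in\ t_e^{\nu_c}E_e .$$
The same argument proves (d).

For (c), first let $a$ be a root of $Q_i$ of multiplicity $\mu$. If $i$ is a break, then $t_iv_{i+1}=u_i^{k_i}Q_i$. So $t_i$ has order $\mu$ along $F$, and
$$Lv_{i+1}=(u_i^{k_i}Q_i)'\,Lx_i/t_i-v_{i+1}\,Lt_i/t_i .$$
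If $c<i<e$, we use (3.2), the recursion for $\theta_{i+1}$, and
$$\omega=z_i^{N_{i+1}}z_{i+1}^{-N_i}\prod_{c\le l\le i}Q_l^{N_l}.$$
In both cases $Lx_i$ has order at least $\mu\nu_i$ along $F$, and $Lv_{i+1}$ has order at least $\mu\nu_i-1$. For $\mu\nu_i=1$ we read off the stated value.

Now let $a=\alpha_e$ at the end of a singular block. Then $t_e$ has order $0$ along $F$, and $Lx_e$ and $Lt_e/t_e$ are divisible by $v_e$. So $Lx_e$ and $Lv_{e+1}$ vanish on $F$.

Thus $L$ preserves $R[x_1^{\pm1},x_2]$ and the local ring $K[x_i,x_{i+1}]_{(x_i-a)}$ of every feather. By normality and Proposition 2.7(1), it preserves $\mathcal A$. It is triangular by (a), hence locally nilpotent. ∎

Let $G$ be the group generated by all $\exp L_f$ and their mirrors $\exp L_f^\vee$. It acts on $\mathcal V\to B$, and $g\in G$ maps $V_s$ isomorphically onto $V_{gs}$.

A *symmetry* is a map $\gamma$ of $\mathbb A^{n+1}$ of the form $x_l\mapsto\gamma_l(x_l)$, possibly followed by reversal of the coordinates. We require the $\gamma_l$ to be invertible affine maps, $\gamma_1$ and $\gamma_{n+1}$ to be linear, and the slopes to satisfy $\gamma'_{l-1}\gamma'_{l+1}=(\gamma_l')^{d_l}$. Symmetries take data to data and chains to chains.

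**Proposition 3.3.** *Every chain on $V_s$ has the form $\gamma(x\circ g)$ with $g\in G$ and $\gamma$ a symmetry. Hence the automorphisms of $V_s\subset\mathbb A^{n+1}$ are the maps $\gamma\circ g$, where $\gamma$ carries the datum of $gs$ to that of $s$.*

*Proof.* The set of such chains is closed under reversal. By Proposition 3.2 and Lemma 2.3(3), if it contains a chain, it contains all chains with the same first fibration. By Propositions 2.1 and 2.5 it contains all chains. For an automorphism $\varphi$, apply this to $x\circ\varphi$. ∎

### 3.2. The orbits

**Definition 3.4.** A pair $(F_{i,a},F^\vee_{j,b})$ is *quiet* if

* both members are still,
* no left-active block ends in $(i,j]$, and
* no right-active block begins in $[i,j)$.

Let $Z\subset\mathcal V$ be the closure of the union of the intersections $F\cap F^\vee$ of all quiet pairs.

The type is *static* if every left-active block has $e=n$ and $Q_n=1$, and every right-active block has $c=2$ and $Q_2=1$.

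Put $\Sigma=\{x_1=x_{n+1}=0\}\subset\mathcal V$. Let $G_m$ be the set of products of $m$ factors $\exp L_f\circ\exp L^\vee_h$ with $\deg f,\deg h<n$. Its elements depend polynomially on finitely many coefficients.

We can now state the main result. By Proposition 2.7(2), it applies to every Gizatullin surface.

**Theorem 3.5.** *For every type the following hold.*

1. *$Z_s\subseteq V_s\setminus O$ for all $s\in B$. For $s$ in a dense open subset of $B^\circ$,*
$$V_s\setminus O=\bigcup_{(F,F^\vee)\ \mathrm{quiet}}F\cap F^\vee ,$$
*and a quiet pair with $i<j$ contributes $\det(m_i,m_j)$ smooth points.*
2. *For all $s\in B$,*
$$V_s\setminus O=\{p\in V_s: G_{2n}\,p\subseteq\Sigma\}.$$
*Two points $p,q$ of this set lie in one orbit if and only if $q=\gamma(g(p))$ for some $g\in G_{2n}^{-1}G_{2n}$ and some symmetry $\gamma$ carrying the datum of $gs$ to that of $s$. The union of the sets $V_s\setminus O$ is closed in $\mathcal V$ and finite over $B$.*
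3. *Let $s\in B^\circ$ and let $p\in F_{i,a}\cap F^\vee_{j,b}$ for a quiet pair. The image of $p$ under an automorphism $\gamma\circ g$ depends only on $\gamma$. If $\gamma$ does not reverse, the image is given by*
$$u_l=0\ \ (l<i),\qquad x_l=\gamma_l(x_l(p))\ \ (i\le l\le j),\qquad v_l=0\ \ (l>j).$$
*If $\gamma$ reverses, the mirror description holds.*
4. *If the type is static, the displayed equality in (1) holds for all $s\in B^\circ$. The orbits in $V_s\setminus O$ are then those of the group of symmetries of the datum of $s$.*

The main difficulty is to show that all other points move. A flow shifts both a point of a feather and the parameters, and these effects can cancel. The next two lemmas exclude this for general $s$. In both we take $f=x_1+\dots+x_1^n$.

**Lemma 3.6.** *$\rho_c\ne0$ for every break $c$. Hence $L\alpha_e\ne0$ for every left-active block, and $\lambda_F\ne0$ for every feather that is not still.*

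*Proof.* We have $\rho_2=1$, and $\rho_c\in R_c[v_c]$ for $c>2$. So the second claim follows from the first and Proposition 3.2.

The computation of $\rho_c$ makes sense for non-monic $Q_l$, and is polynomial in their coefficients. Multiplying a $Q_l$ by a nonzero constant only rescales the later coordinates. Write $Q_l=\prod(1-x_l/a)^{\mu(a)}$ and let the roots tend to infinity. We see that it suffices to prove $\rho_c\ne0$ when all $Q_l=1$. We also take $\beta_c-\alpha_c=1$, defining $\beta_n$ in this way.

For a block write $t=t_c$, $u=u_c$, $\vartheta=-Lt/t$, and use bars for the same objects at $e$. Then $v:=v_e=1+\bar u$. By (3.1), $t=\bar t^{\,p}v^{p'}$ and $u=\bar t^{\,q}v^{q'}$ with $pq'-qp'=1$. Thus
$$Lv=v\,(p\,Lu/u+q\,\vartheta),\qquad\bar\vartheta=p'Lu/u+q'\vartheta .$$
In a flat block $(p,q,p',q')=(1,1,0,1)$. In a singular block $p>q$ and $p'>q'$. We obtain $L\bar u$ from $Lv$ by deleting the constant term. By induction, $Lu$ and $\vartheta$ are polynomials in $t,u$ with nonnegative coefficients.

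We claim that $Lu$ contains the monomials $t^{\nu_c},\dots,t^M$ for some $M\ge\nu_c$, and that either $M\ge n+2-c$ or $Lu$ also contains $t^Mu$. This holds for $c=2$.

In a flat block, $Lv$ contains $Lu/t$. Here $t^k$ becomes $\bar t^{\,k-1}$, and $t^Mu$ becomes $\bar t^{\,M}(1+\bar u)$. In a singular block, $Lv$ contains $\bar t^{\,\nu_e}(1+\bar u)^{N_{e+1}+1}$. In both cases the claim passes to $e$. In particular the coefficient of $t^{\nu_c}$ is never zero. ∎

**Lemma 3.7.** *Let $F=F_{i,a}$ and $i<j\le n$. Suppose that $F$ is not still, or that a left-active block ends in $(i,j]$. Then, over $K$, the function $Lx_j$ is not identically zero on $F$.*

*Proof.* All functions are restricted to $F$. For $l>i$, the function $x_l$ is a polynomial in $w=x_{i+1}$ of degree $\det(m_i,m_l)$. These degrees increase strictly.

If $F$ is not still, let $r=i+1$. Otherwise let $r$ be the first end of a left-active block after $i$. By (2.1) and Proposition 3.2, $Lx_l=0$ for $i\le l<r$, and $\lambda:=Lv_r$ equals $\lambda_F$. Put $\sigma=L\alpha_r$. Then $r\le j$, and $(\lambda,\sigma)\ne(0,0)$ by Lemma 3.6.

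Take logarithmic derivatives in (2.1). As $w\to\infty$ we obtain
$$Lx_l/x_l=(\kappa_l+o(1))/x_r\qquad(l\ge r),$$
where
$$\kappa_r=\lambda+\sigma,\qquad\kappa_{r+1}=d_r\lambda+(d_r-k')\sigma,\qquad\kappa_{l+1}=d_l\kappa_l-\kappa_{l-1}\quad(l>r).$$
Here $k'$ is the multiplicity of $\alpha_r$ in $P_r$. The terms $L\alpha_l$ with $l>r$ do not contribute, since $\deg x_l>\deg x_r$.

If $\sigma\ne0$ and $r<n$, then $d_r-k'\ge1$, because $\beta_r\ne\alpha_r$ is a root of $P_r$. Since all $d_l\ge2$, it follows that $\kappa_j=p\lambda+q\sigma$ with positive integers $p,q$. This is nonzero if $\lambda$ or $\sigma$ vanishes.

Otherwise $i+1$ is the end of a left-active block $[c,e]$. Proposition 3.2 gives
$$\frac\lambda\sigma=-\langle c-1,i\rangle\frac{(a-\beta_i)Q_i'(a)}{Q_i(\beta_i)},$$
with the extra factor $\rho_c(a)/\rho_c(\beta_c)$ if $i=c$. As $a\to\beta_i$, this tends to $\langle c-1,i\rangle>0$. So $\lambda/\sigma$ is not a negative constant, and $\kappa_j\ne0$. ∎

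*Proof of Theorem 3.5.* We begin with (2). The set $\Sigma$ is finite over $B$, because only finitely many elements of $\Lambda$ lie outside $(m_1+\Lambda)\cup(m_{n+1}+\Lambda)$.

By Proposition 3.3, $\{p\in V_s:Gp\subseteq\Sigma\}$ is the common zero set of the first members of all chains on $V_s$. It is therefore finite and invariant. Any other point is moved by $x_1^k\partial/\partial x_2$ for some chain, so its orbit is infinite. Hence
$$p\notin O\iff Gp\subseteq\Sigma. \tag{3.3}$$
The union of the complements is thus the closed set $\bigcap_g g\Sigma$.

Suppose that $G_{2n}p\subseteq\Sigma$. The closures $Y_m=\overline{G_mp}$, $m\le2n$, are irreducible and increasing. At most $2n-4$ parameters move, so $\dim Y_m\le2n-4$. Hence $Y_m=Y_{m+1}$ for some $m<2n$. Then $Y_m$ is stable under all $L_f$ and $L_f^\vee$ with $\deg f<n$.

If the recursion starts at $\nu_2=n-1$, no block is left-active. By Proposition 3.2(d), $L_{x_1^{n-1}h}=hL_{x_1^{n-1}}$ for $h\in\mathbb C[x_1]$. So $L_f$ vanishes on $\Sigma$ when $x_1^n\mid f$. With the mirror statement, this shows that $Y_m$ is $G$-stable. Thus $\overline{Gp}=\overline{G_{2n}p}\subseteq\Sigma$.

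For $p'\in Gp$, the sets $G_{2n}p$ and $G_{2n}p'$ are constructible and dense in $\overline{Gp}$, so they meet. Hence $Gp=G_{2n}^{-1}G_{2n}p$. Proposition 3.3 completes the proof of (2).

Next let $(F,F^\vee)=(F_{i,a},F^\vee_{j,b})$ be quiet. Each $L=L_f$ is tangent to the family of the $F$, which is a component of $\{x_1=0\}$. On it, $Lx_i=Lv_{i+1}=0$.

If $j\le i$, the intersection is empty or is $F\cap\{v_{i+1}=0\}$, so $L$ is tangent to it. If $i<j$, then $L\alpha_l=0$ for $i<l\le j$. By (2.1), $Lx_l=0$ on $F$ for $i\le l\le j$. Also $Lb=0$. So $L$ is tangent to $F\cap\{x_j=b\}=F\cap F^\vee$.

The mirror argument applies to $L^\vee$. Thus the closure of the family of the $F\cap F^\vee$ is $G$-stable, and $x_i,\dots,x_j$ are $G$-invariant on it. This proves (3) and, by (3.3), the inclusion in (1).

For the equality in (1), let $s\in B^\circ$ and $p\in V_s\setminus O$. Then $p\in F_{i,a}\cap F^\vee_{j,b}$ for some pair. Suppose that this pair is not quiet. Up to mirroring, $F=F_{i,a}$ is not still, or a left-active block ends in $(i,j]$. Take $L$ as in the lemmas. By (3.3), the $L$-orbit of $p$ stays in $\Sigma$. Near $p$ it therefore stays in the family of the $F^\vee_{j,b}$.

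If $j\le i$, this gives $\lambda_F(s)=0$. By Lemma 3.6 this fails for general $s$. If $i<j$, then $p$ is a common zero of $x_j-b$ and $Lx_j$ on $F$. The polynomials $x_j|_F$ and $Lx_j|_F$ do not involve the parameter $b$, and the second is nonzero by Lemma 3.7. So for general $s$ there is no common zero. This proves the equality. For general $b$, the zeros of $x_j|_F-b$ are simple and differ from $o_F$, which gives the count.

For (4), note that in a static type $L_f$ differs from $f\,\partial/\partial x_2$ at most by a simultaneous translation of $x_n$ and $\alpha_n$. So $f\,\partial/\partial x_2$ is a locally nilpotent derivation on each $V_s$. Take $f=x_1$. By Proposition 3.2(b), each $\rho_c$ that enters a formula for $\lambda_F$ is a power of $v_c$ times a unit on $B^\circ$. Hence $\lambda_F(s)\ne0$ whenever $F$ is not still, and then $F\subset O$. The same holds for dual feathers. The conditions on active blocks are vacuous, so the equality follows.

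Finally, each $g|_{V_s}$ is a product of elements of $\mathbb G_a$-subgroups of $\operatorname{Aut}(V_s)$, followed by a translation. These subgroups fix $V_s\setminus O$ pointwise. Proposition 3.3 now gives the orbits. ∎

**Example 3.8.** Suppose that all blocks are flat and all roots are simple. The quiet pairs are those with $c<i,j<e$ for some block, $\langle i,e\rangle\ge2$ and $\langle c,j\rangle\ge2$, apart from pairs that do not meet.

By [Ko1, §2.4], the surfaces satisfying $(*)$ belong to types with a single flat block and $Q_2=Q_n=1$. These types are static. So Theorem 3.5(4) gives all their orbits, however many components carry feathers.

For instance, take all $\alpha_l=\beta_l=0$ and
$$(P_2,\dots,P_6)=\big(x^3,\ x(x-1),\ x^3,\ x(x-1),\ x^3\big).$$
Then $(\nu_3,\nu_4,\nu_5)=(2,1,1)$, and the only quiet pair is $(F_{3,1},F^\vee_{5,1})$. There are exactly two orbits. The finite one is $\{(0,0,1,\zeta,1,0,0):\zeta^3=1\}$.

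Here every inner component is exceptional, in the sense of [Ko1], for $D$ or for its reversion. So [Ko1, Theorem 3.11(2)] needs a correction. If a component is exceptional only for the reversion, it is the matching dual feather that must lie in $O$.

**Example 3.9.** Let $n\ge5$, $k\ge2$ and all $Q_l=1$. Take blocks with exponents
$$(k,2),\ (1,1),\ \dots,\ (1,1),\ (2,k).$$
The members over $B^\circ$ have two singular points, each of order $2k-1$. We find $\nu_l=\max(1,k+2-l)$ for $3\le l<n$. The only pair with $i<j$ is $(F_{3,\alpha_3},F^\vee_{n-1,\beta_{n-1}})$, and it is quiet exactly when $k\ge n-2$.

So the general member has $O=V_{\rm reg}$ if $k<n-2$. If $k\ge n-2$, exactly $n-4$ smooth points lie outside $O$.

## 4. Remarks on special members

By Theorem 3.5(2), homogeneity is an open condition on the smooth members of a family. We show that it is not closed. In particular, genericity cannot be dropped from Theorem 3.5(1).

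**Theorem 4.1.** *For every $N\ge1$ there is a family of smooth Gizatullin surfaces $V_\eta$, $\eta\in\mathbb C\setminus\{-3,4\}$, with standard completions, such that:*

1. *the extended divisors are isomorphic as curves, with the same self-intersection numbers;*
2. *the $V_\eta$ with $\eta\ne0$ are mutually isomorphic and homogeneous;*
3. *$\operatorname{Aut}(V_0)$ has at least $N$ fixed points.*

*Proof.* Take the type with $n=14$ in which every block has exponents $(1,1)$. Let $Q_8$ be general of degree $N$, let $Q_3=Q_{13}=x-4$, and let $Q_l=x$ otherwise. Omitting $\alpha_2$ and $\beta_{14}$, put
$$(\alpha_l,\beta_l)=\begin{cases}(-3,0),&l\le7,\\(0,1),&l=8,\\(\eta,-3),&l\ge9.\end{cases}$$

(1) The blocks of this datum have exponents $(2,1)$, $(1,1)$ or $(1,2)$, so $\delta\le1$. By Lemma 2.4, $V_\eta$ is smooth. For all $\eta$ its feathers are

* $F_{e,\alpha_e}$ for $e=3,5,6,7,8$;
* $F_{l,a}$ for the roots $a$ of $Q_l$, where $l=3$ or $l\ge8$.

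Neither these attaching points nor the nodes $x_l=\beta_l$ depend on $\eta$. A feather attached to $C_i$ has self-intersection $-\operatorname{ord}_{C_i}x_1/\operatorname{ord}_Fx_1$. By (2.3), this is $-1$ for $a\ne\alpha_i$, and $-k_c$ for $a=\alpha_i$ at the end of a block $[c,i]$. So it is $-2$ in the first group and $-1$ in the second, for all $\eta$.

(2) By Proposition 3.2(b),(d), the derivation $L_{x_1^k}$ fixes $\alpha_l$ for $l<k+2$, and
$$L_{x_1^k}\,\alpha_{k+2}=-\prod_{l=2}^{k+1}Q_l(\beta_l)^{k+2-l}.$$
So if all $Q_l(\beta_l)\ne0$, we can move $\alpha_3,\alpha_4,\dots$ successively to arbitrary values. For $\eta\ne0$ we have $Q_l(\alpha_l)\ne0$ for all $l$. We apply the mirror statement first, and then this one. It follows that $V_\eta\cong V_s$ for every $s$ with the same $Q_l$ and with all $Q_l(\beta_l)\ne0$.

Up to translations, these $s$ include general points of $B$. In this type no feather is still, so Theorem 3.5(1) gives $O=V_\eta$.

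(3) Let $Y\subset B$ be the plane through the point with $\eta=0$ on which only $\alpha_4$ and $\beta_{12}$ vary. We compute $L=L_f$ over $Y$, for arbitrary $f$. We have $t_l=t_{l+1}Q_l$ and $u_l=t_{l+1}v_{l+1}$. Hence
$$Lv_{l+1}=(u_lQ_l)'\frac{Lx_l}{t_l}-v_{l+1}\frac{Lt_l}{t_l},\qquad\frac{Lt_{l+1}}{t_{l+1}}=\frac{Lt_l}{t_l}-\frac{Q_l'}{Q_l}Lx_l. \tag{4.1}$$

First, $L\alpha_3=0$, because $Q_2(\beta_2)=0$. Also $t_3=x_1/x_2$ and $v_3=x_2^2/x_1$. For $f=x_1$ we get $Lt_3=-t_3^2$ and $Lx_3=2t_3v_3$. Therefore
$$Lv_4=2(x_3+3)(2x_3-4)+x_3(x_3-4)=5x_3^2-24 .$$
The root $4$ of $Q_3$ was chosen so that the linear term cancels. For arbitrary $f$, this expression is multiplied by $f/x_1$, and $x_1=t_3^2v_3$ is divisible by $t_4^2$. Since $x_3=t_4v_4$, we conclude that $t_4^2\mid Lx_4$. By Proposition 3.2(b), also $t_4\mid Lt_4/t_4$.

For $4\le l\le7$ we have $Q_l=u_l$, so $t_l=t_{l+1}^2v_{l+1}$. Suppose that $t_l^p\mid Lx_l$ and $t_l^q\mid Lt_l/t_l$. Then both expressions in (4.1) are divisible by $t_{l+1}^{\min(2p-1,\,2q)}$. So the orders at $l=5,6,7,8$ are at least $2,3,5,9$. Each of the six remaining steps lowers the order by at most one. Hence, over $Y$,
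$$L\alpha_l=0\quad(l\ne4),\qquad\rho_8=0 .$$
The mirror computation applies to $L^\vee$. So $Y$ is $G$-stable.

For a root $a$ of $Q_8$, let $p_a$ be the point $v_9=0$ of $F_{8,a}$. By Proposition 3.2(c), $Lv_9=0$ on $F_{8,a}$ over $Y$. With the mirror statement, this shows that the section $p_a$ over $Y$ is $G$-stable.

Now let $\gamma\circ g$ be an automorphism of $V_0$. The index $8$ is its own mirror, and $P_8$ is constant along $Y$. So $\gamma_8$ preserves the $N+2\ge3$ roots of $P_8$. As $Q_8$ is general, $\gamma_8$ is the identity. The image of $p_a$ therefore satisfies $u_l=0$ for $l<8$, $x_8=a$, and $v_l=0$ for $l>8$. So it is $p_a$, and the $N$ points $p_a$ are fixed. ∎
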